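\documentclass[runningheads]{llncs}

\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{listings}

\setlist[enumerate,1]{label=(\alph*)}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\net}{net}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\capa}{cap}

\title{Speed Scaling with a Solar Cell\\ via Augmenting Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A speed-scalable processor draws its energy from a battery, which a solar cell recharges at a constant rate.
We look for the smallest rate at which a given set of $n$ jobs with release times and deadlines can be finished.
For $k$ well-separated speeds, Barcelo, Kling, Nugent, and Pruhs gave a combinatorial algorithm with runtime $O(n^9k)$.
We give a short, self-contained proof of their result and improve the bound to $O(n^6k)$.
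The proof treats a schedule as a flow with gains and repeats a single augmentation step.
\end{abstract}

\section{Introduction}\label{sec:intro}
A device that lives on a battery alone has one energy constraint, namely its total consumption.
A device that harvests energy has a constraint for every point in time, because it cannot spend what it has not yet collected.
It may therefore have to waste energy late in order to save energy early.
This makes optimal schedules for harvesting devices harder to describe, and the known combinatorial algorithm for them has a long analysis.
We show that most of this difficulty disappears once energy and work are regarded as two forms of the same flow.

\paragraph{Problem \& Model in a Nutshell}
We study the problem of Barcelo et al.~\cite{BKNP}.
\begin{enumerate}
\item There are $n$ preemptible jobs, each with a release time, a deadline, and an amount of work.
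\item The processor can idle ($s_0=P_0=0$) or run at one of the speeds $s_1<\dots<s_k$, which consume power $P_1<\dots<P_k$.
\item The battery starts empty, has unlimited capacity, and is recharged at rate $R$.
\end{enumerate}
The task is to compute the least $R$ for which all jobs can be finished on time, together with a schedule.
Write $\Delta_i=(P_i-P_{i-1})/(s_i-s_{i-1})$ for the slopes of the power function.
As in~\cite{BKNP}, the speeds are called \emph{well-separated} if $\Delta_i=c^{i-1}\Delta_1$ for some $c>1$ and all $i$.

\paragraph{Results in a Nutshell}
We prove that a combinatorial algorithm solves the problem exactly in $O(n^6k)$ time for well-separated speeds (Theorem~\ref{thm:main}).
The algorithm starts from the empty schedule at $R=0$ and raises $R$.
It routes the additional energy to unfinished jobs along a shortest-path tree, and it recomputes the tree whenever an arc saturates.
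There is no other kind of event.
Correctness follows from one duality inequality, and the runtime from one monotone distance label.

Well-separation is used only to count the values that this label can take.
Thus, the algorithm is correct for all increasing slopes, and it is polynomial for every fixed $k$.
It also runs in $O(n^7k)$ time if $\Delta_{i+1}=c\Delta_i$ holds only for $i\geq2$.
This covers the motivating example of~\cite{BKNP}, geometrically growing speeds with $P_i=s_i^\alpha$, in which the slope $\Delta_1$ from the idle state falls outside the geometric progression.
We claim no polynomial bound for arbitrary slopes and unbounded $k$.

\paragraph{Context \& Related Results}
Deadline scheduling with speed scaling goes back to Yao et al.~\cite{YDS}, who minimized total energy.
Bansal et al.~\cite{BCP} introduced the recharge rate objective for continuous speeds and expressed it as a convex program.
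The closest work to ours is that of Barcelo et al.~\cite{BKNP}, whose $O(n^9k)$ algorithm is the only combinatorial one that we know of.
It starts from an energy optimal schedule and lowers $R$ while shifting work between the intervals in which the battery is nonempty.
Its analysis bounds a hierarchy of event types by means of priority rules, isolated areas, and work barriers.
We keep their idea of changing $R$ continuously while moving work along a tree, but we use none of their lemmas.

Our tools are borrowed from network flow theory.
Arcs between time slots and jobs appear in Horn~\cite{Horn}.
Augmenting along paths of highest gain is due to Onaga~\cite{Onaga} and Truemper~\cite{Truemper}, and Tardos and Wayne~\cite{TW} made this method polynomial by rounding all gains to powers of one base.
Preferring paths with few arcs, and reusing old distances as potentials, are ideas of Edmonds and Karp~\cite{EK}.
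For ordinary flows, Beines et al.~\cite{BKMMS} follow a growing parameter by sending the new supply through a shortest-path tree.
Our contribution is to formulate the solar cell problem as a flow with gains, and to observe that well-separation is exactly the rounding condition of~\cite{TW}, up to a change of units.
For a fixed $R$, the formulation also makes the strongly polynomial generalized flow algorithms of~\cite{Vegh,OV} applicable.
We do not need them; the only outside result we use is Dijkstra's algorithm.

\paragraph{Outline}
Section~\ref{sec:overview} explains the approach informally.
Sections~\ref{sec:structure} and~\ref{sec:notation} set up the network and the distance labels, and Section~\ref{sec:algorithm} states the algorithm and the main theorem.
The appendix contains all proofs.

\section{Approach \& Overview}\label{sec:overview}
We cut time into slots at the release times and deadlines.
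Energy enters each slot from the solar cell.
It can pass to the next slot through the battery, or it can be converted into work for a job.
Conversion has diminishing returns: between speeds $s_{i-1}$ and $s_i$, one unit of energy buys $1/\Delta_i$ units of work.
Conversion can also be undone, since taking work out of a slot frees energy there.

\paragraph{Optimality Conditions}
Price each unit of energy by the largest amount of additional finished work that can be obtained from it through a chain of such moves.
If no energy of positive price lies unused, then the prices bound the work that can be finished at every other rate (Theorem~\ref{thm:optimality}).

\paragraph{A Simple Example}
Consider the following variant of an example in~\cite{BKNP}.
The speeds are $1$ and $2$, with powers $1$ and $3$, so $\Delta_1=1$ and $\Delta_2=2$.
Job $A$ has window $[0,3)$, job $B$ has window $[1,2)$, and each has work $2$.
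At $R=1$ it is best to run at speed $1$ throughout, which finishes $A$ and half of $B$.

Now raise $R$.
A new unit of energy in either of the first two slots buys $1/2$ unit of work on $B$.
A new unit in the last slot comes too late for $B$, but it buys $1/2$ unit of work on $A$.
This lets us remove as much work of $A$ from the first slot, which frees $1/2$ unit of energy, which in turn buys $1/4$ unit of work on $B$.
So $B$ progresses by $1/2+1/2+1/4=5/4$ per unit increase of $R$, and it is finished at the optimal rate $R=9/5$.
The energy optimal schedule would need $R=2$.

\paragraph{Algorithmic Intuition}
In general, the best chains form a tree.
We raise $R$ until some move in the tree is exhausted, and then we compute a new tree.
Among equally good chains we take one with the fewest moves.
With this rule, the label of a node (its price, followed by the number of moves) can only get worse.
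Moreover, two adjacent nodes cannot cause a second stop before one of their labels has changed.
For well-separated speeds, a price is determined by an integer exponent of size $O(nk)$, so there are only polynomially many labels and hence polynomially many stops.

\section{Structural Optimality via Flows with Gains}\label{sec:structure}

\subsection{Model}
Job $j\in\{1,\dots,n\}$ has a window $[r_j,d_j)$ with $0\leq r_j<d_j$ and work $p_j>0$.
Let $W=\sum_jp_j$.
At each time, a schedule either idles or runs one job at one of the $k$ speeds.
It is \emph{feasible at rate $R$} if every job $j$ receives at least $p_j$ units of work within its window and, for every $t\geq0$, the energy used up to time $t$ is at most $Rt$.
Throughout, we assume $0<\Delta_1<\dots<\Delta_k$, which holds in particular for well-separated speeds.

\subsection{Network Formulation}
Let $0=t_0<t_1<\dots<t_m$ be the distinct numbers among $0$, the release times, and the deadlines, so that $m\leq2n$.
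\emph{Slot} $q$ is the interval $I_q=[t_{q-1},t_q)$.
The node set $V$ consists of an \emph{energy node} $e_q$ and a \emph{work node} $w_q$ for each slot, a node $j$ for each job, and a sink $z$.
Each arc $a$ has a capacity $\capa(a)$ and a \emph{gain} $\gamma(a)$: when $y$ units enter the arc, $\gamma(a)y$ units leave it.
\begin{center}
\renewcommand{\arraystretch}{1.15}
\setlength{\tabcolsep}{6pt}
\begin{tabular}{lllcc}
\hline
type & arc & present for & capacity & gain\\
\hline
battery    & $(e_q,e_{q+1})$ & $q<m$                   & $\infty$             & $1$\\
speed      & $(e_q,w_q)$     & each $i=1,\dots,k$      & $(P_i-P_{i-1})|I_q|$ & $1/\Delta_i$\\
assignment & $(w_q,j)$       & $I_q\subseteq[r_j,d_j)$ & $\infty$             & $1$\\
sink       & $(j,z)$         & each job $j$            & $p_j$                & $1$\\
\hline
\end{tabular}
\end{center}
The network is acyclic and has $O(n)$ nodes.
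Its only parallel arcs are the $k$ speed arcs of a slot, and these have distinct gains.
Set $b(e_q)=|I_q|$, and set $b(v)=0$ for all other nodes.

\begin{definition}[$R$-Flow]
For a function $f$ on the arcs, let
\[
\net_f(v)=\sum_{a\text{ into }v}\gamma(a)f(a)-\sum_{a\text{ out of }v}f(a).
\]
We call $f$ an \emph{$R$-flow} if $0\leq f\leq\capa$ and the \emph{excess} $\ex(v)=Rb(v)+\net_f(v)$ of every node is nonnegative.
Its \emph{value} is $\val(f)=\ex(z)$, which is at most $W$.
\end{definition}

\begin{lemma}\label{lem:network}
A feasible schedule at rate $R$ exists if and only if there is an $R$-flow of value $W$.
Such a flow can be turned into a schedule in $O(n^2+nk)$ time.
\end{lemma}

\paragraph{Structural Properties for Optimality}
The \emph{residual graph} of $f$ contains every arc $a$ with $f(a)<\capa(a)$, with residual capacity $\res(a)=\capa(a)-f(a)$.
For every arc $a=(u,v)$ with $f(a)>0$, it also contains the \emph{reverse arc} $\bar a=(v,u)$, with gain $1/\gamma(a)$ and residual capacity $\gamma(a)f(a)$.
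The reverse of $\bar a$ is $a$.
\emph{Sending} $y$ units along $a$ raises $f(a)$ by $y$, and sending them along $\bar a$ lowers $f(a)$ by $y/\gamma(a)$.
In both cases the tail of the residual arc loses excess $y$, and its head receives $y$ times the gain of that arc.

\begin{theorem}\label{thm:optimality}
Let $f$ be an $R$-flow, and let $\mu\colon V\to\mathbb{R}_{\geq0}$ satisfy
\begin{enumerate}
\item\label{opt:a} $\mu(z)=1$,
\item\label{opt:b} $\mu(u)\geq\gamma(a)\mu(v)$ for every residual arc $a=(u,v)$, and
\item\label{opt:c} $\mu(v)\ex(v)=0$ for every $v\neq z$.
\end{enumerate}
Let $\rho=\sum_v\mu(v)b(v)$.
Then, for every $R'$, every $R'$-flow has value at most $\val(f)+(R'-R)\rho$.
\end{theorem}
Both statements are proved in Appendix~\ref{app:structure}.

\section{Notation}\label{sec:notation}
The gain of a path is the product of the gains of its arcs.
We prefer paths of higher gain and, among those, paths with fewer arcs.
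The following lengths express this preference.

\begin{definition}[Distance]
A residual arc $a$ has \emph{length} $\lambda(a)=(-\log\gamma(a),1)$.
Lengths are added coordinatewise and compared lexicographically.
A node $v$ is \emph{live} if it can reach $z$ in the residual graph, and $\dist(v)$ is then the least length of a walk from $v$ to $z$.
Otherwise $v$ is \emph{dead} and $\dist(v)=\infty$.
\end{definition}
Lemma~\ref{lem:monotone} shows that these minima exist whenever the algorithm needs them.
The logarithms are only notation, as the algorithm can multiply and compare gains directly.
Note that $\lambda(a)+\lambda(\bar a)=(0,2)$.

\begin{definition}[Shortest-Path Tree]
A \emph{shortest-path tree} selects, for each live node $u\neq z$, a residual arc $a_u=(u,v)$ with $\dist(u)=\lambda(a_u)+\dist(v)$.
We call $u$ a \emph{child} of $v$.
\end{definition}
The second coordinate of $\dist$ drops by one along each selected arc, so these arcs do form a tree directed toward $z$.

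\section{Algorithm Description}\label{sec:algorithm}
Listing~\ref{alg:main} is the complete algorithm.
The number $x(v)$ is the amount that $v$ must forward to its parent per unit increase of $R$.
The step $\delta$ is the largest increase that the tree can carry.

\begin{lstlisting}[caption={Computing the minimum recharge rate.},label={alg:main}]
set $f=0$ and $R=0$
while $\val(f)<W$:
    compute a shortest-path tree of the residual graph
    if all energy nodes are dead: return "infeasible"
    for each live $v\neq z$, children before parents:
        set $x(v)=b(v)+\sum_{u\text{ child of }v}\gamma(a_u)\,x(u)$
    set $\delta=\min\{\res(a_v)/x(v) : x(v)>0\}$
    send $\delta\,x(v)$ units along $a_v$ for each live $v\neq z$
    set $R=R+\delta$
return $R$ and the schedule obtained from $f$
\end{lstlisting}

If some energy node is live, then $x$ is positive along its tree path, and this path ends with a sink arc, whose capacity is finite.
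Hence $0<\delta<\infty$.
The choice of $\delta$ preserves $0\leq f\leq\capa$ and reduces the residual capacity of at least one tree arc to zero.
We say that this arc is \emph{saturated}.

\begin{theorem}\label{thm:main}
The algorithm returns the minimum recharge rate and a schedule that is feasible at this rate, or it correctly reports that no rate suffices.
For well-separated speeds it uses $O(n^6k)$ arithmetic operations and comparisons, and on rational input all numbers have polynomial bit length.
\end{theorem}
The runtime is bounded in Appendix~\ref{app:runtime}, and correctness is shown in Appendix~\ref{app:correctness}.

\begin{thebibliography}{11}

\bibitem{BCP}
N.~Bansal, H.-L.~Chan, and K.~Pruhs.
Speed scaling with a solar cell.
\emph{Theoretical Computer Science}, 410(45):4580--4587, 2009.

\bibitem{BKNP}
N.~Barcelo, P.~Kling, M.~Nugent, and K.~Pruhs.
Optimal speed scaling with a solar cell.
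arXiv:1609.02668, 2016.

\bibitem{BKMMS}
A.~Beines, M.~Kaibel, P.~Mayer, P.~Mutzel, and J.~Sauer.
A simpler approach for monotone parametric minimum cut: Finding the breakpoints in order.
arXiv:2410.15920, 2024.

\bibitem{EK}
J.~Edmonds and R.~M.~Karp.
Theoretical improvements in algorithmic efficiency for network flow problems.
\emph{Journal of the ACM}, 19(2):248--264, 1972.

\bibitem{Horn}
W.~A.~Horn.
Some simple scheduling algorithms.
\emph{Naval Research Logistics Quarterly}, 21(1):177--185, 1974.

\bibitem{OV}
N.~Olver and L.~A.~V\'egh.
A simpler and faster strongly polynomial algorithm for generalized flow maximization.
\emph{Journal of the ACM}, 67(2), 2020. arXiv:1611.01778.

\bibitem{Onaga}
K.~Onaga.
Dynamic programming of optimum flows in lossy communication nets.
\emph{IEEE Transactions on Circuit Theory}, 13(3):282--287, 1966.

\bibitem{TW}
\'E.~Tardos and K.~D.~Wayne.
Simple generalized maximum flow algorithms.
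In \emph{Proceedings of IPCO}, pages 310--324, 1998.

\bibitem{Truemper}
K.~Truemper.
On max flows with gains and pure min-cost flows.
\emph{SIAM Journal on Applied Mathematics}, 32(2):450--456, 1977.

\bibitem{Vegh}
L.~A.~V\'egh.
A strongly polynomial algorithm for generalized flow maximization.
\emph{Mathematics of Operations Research}, 42(1), 2017. arXiv:1307.6809.

\bibitem{YDS}
F.~Yao, A.~Demers, and S.~Shenker.
A scheduling model for reduced CPU energy.
In \emph{Proceedings of FOCS}, pages 374--382, 1995.

\end{thebibliography}

\appendix

\section{Proof of Structural Optimality Conditions}\label{app:structure}

\begin{proof}[of Lemma~\ref{lem:network}]
Suppose that, during slot $q$, the speed is at least $s_i$ for a total time of $T_i$.
By telescoping, the slot uses energy $\sum_i(P_i-P_{i-1})T_i$ and performs work $\sum_i(s_i-s_{i-1})T_i$.
These are exactly the amounts that enter and leave the speed arcs of the slot when the $i$-th of them carries $(P_i-P_{i-1})T_i$.

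Given a feasible schedule, put these amounts on the speed arcs.
Put the battery level at time $t_q$ on $(e_q,e_{q+1})$, the work done on $j$ during $I_q$ on $(w_q,j)$, and $p_j$ on $(j,z)$.
The result is an $R$-flow of value $W$.

Conversely, let $f$ be an $R$-flow of value $W$, and let $E_q$ be its total flow on the speed arcs of slot $q$.
Redistribute $E_q$ by filling these arcs in the order $i=1,\dots,k$.
The gains decrease in $i$, so no less flow reaches $w_q$ than before.
The $i$-th arc now carries $(P_i-P_{i-1})T_i$, where $|I_q|\geq T_1\geq\dots\geq T_k\geq0$.
Let the speed be at least $s_i$ during exactly the last $T_i$ time units of the slot.
The slot then uses energy $E_q$.
Since $\ex(w_q)\geq0$, it performs enough work to give $f(w_q,j)$ units to each job $j$ whose window contains it.
Since $\ex(j)\geq0$ and $f(j,z)=p_j$, every job is finished.

Summing the inequalities $\ex(e_1)\geq0,\dots,\ex(e_q)\geq0$ gives $E_1+\dots+E_q\leq Rt_q$.
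So the battery level is nonnegative at all slot boundaries.
Within a slot the power is nondecreasing, so the battery level is concave and thus nonnegative there as well.
Finally, idle in place of any work that was given to no job, which only saves energy.
The construction takes $O(n+k)$ time per slot.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:optimality}]
Let $f'$ be an $R'$-flow.
Collecting terms by arcs gives
\[
\sum_v\mu(v)\bigl(\net_{f'}(v)-\net_f(v)\bigr)
=\sum_{a=(u,v)}\bigl(f'(a)-f(a)\bigr)\bigl(\gamma(a)\mu(v)-\mu(u)\bigr).
\]
If $f'(a)>f(a)$, then $a$ is residual for $f$, and the second factor is at most $0$ by~\ref{opt:b}.
If $f'(a)<f(a)$, then $\bar a$ is residual for $f$, and the second factor is at least $0$ by~\ref{opt:b}.
So the sum is at most $0$.
As $\mu(z)=1$ and the excesses of $f'$ are nonnegative,
\begin{align*}
\val(f')&\leq\sum_v\mu(v)\bigl(R'b(v)+\net_{f'}(v)\bigr)
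\leq\sum_v\mu(v)\bigl(R'b(v)+\net_f(v)\bigr)\\
&=(R'-R)\rho+\sum_v\mu(v)\ex(v).
\end{align*}
By~\ref{opt:a} and~\ref{opt:c}, the last sum equals $\val(f)$.
\qed
\end{proof}

\section{Runtime Analysis}\label{app:runtime}
We show that distances are monotone, charge the iterations to changes of distances, and then count the possible distances.

\begin{lemma}\label{lem:monotone}
In every iteration, the distances of live nodes exist and are attained by simple paths.
No distance ever decreases.
In particular, dead nodes stay dead.
\end{lemma}
\begin{proof}
Distances exist in the first iteration, where the residual graph is the acyclic network itself.
Suppose that they exist in some iteration, and let $\dist$ denote their values in that iteration.
Every residual arc $a=(u,v)$ satisfies
\begin{equation}\label{eq:triangle}
\dist(u)\leq\lambda(a)+\dist(v).
\end{equation}
An arc that becomes residual in this iteration is the reverse of a tree arc $a=(u,v)$.
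It also satisfies the corresponding inequality, because
\[
\lambda(\bar a)+\dist(u)=\lambda(\bar a)+\lambda(a)+\dist(v)=(0,2)+\dist(v)>\dist(v).
\]
So~\eqref{eq:triangle} holds for the old distances on all arcs of the new residual graph.
Summing it along a walk from $u$ to $z$ shows that the walk has length at least $\dist(u)$, and in particular that $u$ was live.
Summing it around a cycle of live nodes shows that the cycle has nonnegative length.
Hence the new distances exist, are attained by simple paths, and are at least the old ones.
\qed
\end{proof}

Consider the graph formed by all arcs of the network and all their reverses.
Let $K$ be the maximum, over all nodes $v$, of the number of distinct gains of simple paths from $v$ to $z$ in this graph.

\begin{lemma}\label{lem:iterations}
The algorithm performs $O(n^3K)$ iterations.
\end{lemma}
\begin{proof}
Fix two adjacent nodes, and consider two iterations that each saturate an arc between them.
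We claim that the distance of one of the two nodes is larger in the later iteration.

Let $a=(u,v)$ be the arc saturated in the earlier iteration, and suppose that the claim fails.
By Lemma~\ref{lem:monotone}, $\dist(u)$ and $\dist(v)$ are then constant over both iterations and all those in between.
In these iterations, any tree arc between $u$ and $v$ has the direction and the gain of $a$, because both are determined by $\dist(u)-\dist(v)$.
Parallel arcs have distinct gains, so that tree arc is $a$.
Thus nothing is sent along $\bar a$, and $a$ does not become residual again.
The later iteration therefore has no tree arc between $u$ and $v$, a contradiction.

By Lemma~\ref{lem:monotone}, the distance of a node takes at most $K|V|$ finite values, in increasing order.
So at most $2K|V|$ iterations saturate an arc between a given pair of nodes.
There are $O(n^2)$ pairs, and every iteration saturates an arc unless it reports infeasibility.
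\qed
\end{proof}

\begin{lemma}\label{lem:gains}
For well-separated speeds, $K=O(nk)$.
If $\Delta_{i+1}=c\Delta_i$ holds for all $i\geq2$, then $K=O(n^2k)$.
In every case, $K\leq(2m+1)^k$.
\end{lemma}
\begin{proof}
A simple path from $v$ to $z$ uses at most one arc between $e_q$ and $w_q$ for each $q$, and all its other arcs have gain $1$.
So its gain is $\prod_i\Delta_i^{h_i}$, where the integer $h_i$ is the number of $i$-th speed arcs that it traverses backward minus the number that it traverses forward.
We have $\sum_i|h_i|\leq m$, which gives the last bound.

Only speed arcs join energy nodes to other nodes, and $z$ is not an energy node.
Hence $\sum_ih_i$ depends only on $v$: it is $-1$ if $v$ is an energy node and $0$ otherwise.
For well-separated speeds, the gain is therefore determined by the exponent $\sum_i(i-1)h_i$ of $c$, an integer of absolute value at most $mk$.
Under the weaker assumption, it is determined by this integer together with $h_1$.
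\qed
\end{proof}

\begin{theorem}\label{thm:runtime}
The algorithm uses $O(n^5K+nk)$ arithmetic operations and comparisons.
For well-separated speeds this is $O(n^6k)$, and on rational input all numbers then have polynomial bit length.
\end{theorem}
\begin{proof}
Building the network and the final schedule takes $O(n^2+nk)$ time.
By Lemmas~\ref{lem:iterations} and~\ref{lem:gains}, both operation counts follow once an iteration takes $O(n^2)$ time.

Among parallel residual arcs, only the one of highest gain can be a tree arc.
So flow is added only to the first speed arc of a slot that is not full, and removed only from the last one that is not empty.
The speed arcs thus stay filled in order, and one pointer per slot locates the two relevant residual arcs in constant time.
This leaves a graph with $O(n)$ nodes and $O(n^2)$ arcs.
The first tree is computed in topological order.
Each later tree is computed by Dijkstra's algorithm on the previously live nodes, with the lengths $\lambda(a)+\dist(v)-\dist(u)$ for $a=(u,v)$, where $\dist$ denotes the previous distances.
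These lengths are nonnegative by the proof of Lemma~\ref{lem:monotone}.
Either computation takes $O(n^2)$ time, and the rest of the iteration takes $O(n)$ time.

For the bit lengths, note that path gains and the numbers $x(v)$ depend only on the input and on a simple path or a tree.
They therefore have polynomial bit length, regardless of $f$.
Each change to $R$ or $f$ is the residual capacity of the saturated arc, multiplied and divided by a constant number of such quantities.
So a common denominator of $R$, the flow values, and the finite capacities grows by only polynomially many bits per iteration.
The magnitudes grow by at most an exponential amount per iteration, since $\delta\leq p_j/x(j)$ for some child $j$ of $z$ with $x(j)>0$.
As there are polynomially many iterations, all bit lengths are polynomial.
\qed
\end{proof}

\section{Algorithm Correctness}\label{app:correctness}
In a given iteration, let $\mu(v)$ be the gain of the tree path from $v$ to $z$ if $v$ is live, and let $\mu(v)=0$ if $v$ is dead.
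As in Theorem~\ref{thm:optimality}, let $\rho=\sum_v\mu(v)b(v)$.
Then $\rho>0$ if and only if some energy node is live.

\begin{lemma}\label{lem:invariant}
The algorithm maintains an $R$-flow $f$ in which every live node other than $z$ has excess $0$.
An iteration that raises $R$ by $\delta$ raises $\val(f)$ by $\delta\rho$.
\end{lemma}
\begin{proof}
Initially all excesses are $0$.
In an iteration, the excess of a live node $v\neq z$ changes by
\[
\delta\Bigl(b(v)+\sum_{u\text{ child of }v}\gamma(a_u)x(u)-x(v)\Bigr)=0.
\]
A dead node $v$ meets no tree arc, so its excess grows by $\delta b(v)\geq0$, and it stays dead by Lemma~\ref{lem:monotone}.
The choice of $\delta$ preserves $0\leq f\leq\capa$.
Unfolding the recursion for $x$ shows that $z$ receives $\delta\sum_v\mu(v)b(v)=\delta\rho$.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
Theorem~\ref{thm:runtime} gives termination and the stated bounds, so it remains to check the output.
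Let $f$, $R$, $\mu$, and $\rho$ be as at the start of the last iteration.
They satisfy the hypotheses of Theorem~\ref{thm:optimality}.
Indeed, \ref{opt:a} holds by definition, and \ref{opt:c} holds by Lemma~\ref{lem:invariant}.
Property~\ref{opt:b} is trivial if $v$ is dead, and otherwise it is the first coordinate of~\eqref{eq:triangle}.
Hence every $R'$-flow has value at most
\[
\val(f)+(R'-R)\rho.
\]

If the algorithm reports infeasibility, then $\rho=0$ and $\val(f)<W$.
The bound is then below $W$ for every $R'$, so no rate suffices by Lemma~\ref{lem:network}.

Otherwise $\rho>0$, and by Lemma~\ref{lem:invariant} the algorithm ends with an $(R+\delta)$-flow of value $\val(f)+\delta\rho=W$.
The bound is then below $W$ for every $R'<R+\delta$.
By Lemma~\ref{lem:network}, the returned schedule is feasible at rate $R+\delta$, and no schedule is feasible at a smaller rate.
\qed
\end{proof}

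\end{document}
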